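\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[part]
\newtheorem{Lemma}{Lemma}[part]
\newtheorem{Prop}{Proposition}[part]
\newtheorem{Rem}{Remark}
\newtheorem{Def}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Bounded equilibria in mean field games of optimal stopping]{Bounded equilibria in mean field games of optimal stopping with quadratic Hamiltonians and local couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the forward-backward obstacle systems, introduced by Bertucci, which describe mean field games whose players control their drift and choose when to leave. For Hamiltonians of at most quadratic growth and local couplings bounded from below, we construct mixed solutions with a bounded density, in every dimension. No growth condition on the coupling is needed in the stationary problem, nor in the time dependent one if the Hamiltonian is a nonnegative multiple of $|p|^2$ up to subquadratic terms. For the other Hamiltonians, the result holds for every coupling comparable to a nondecreasing function of polynomial growth, of any degree. Examples show that neither this comparability nor the quadratic bound can be removed. The solutions are unique under the usual monotonicity assumptions.
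\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{General introduction}
This paper deals with mean field games (MFG) in which each player steers a diffusion, pays a cost which depends on the density of the population at her own position, and is free to leave. We show that this freedom has a regularizing effect on the associated system of obstacle problems.

MFG go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}. The first models with optimal stopping were studied in \cite{CDL,Nutz}, see also \cite{GP} for a related obstacle problem. The analytic theory is due to Bertucci \cite{B}. He observed that equilibria in pure strategies may not exist, introduced mixed solutions, and proved that they exist and that they are unique for strictly monotone costs. In his theorem on games with both stopping and control, the Hamiltonian $H$ is Lipschitz and the coupling $f$ is continuous from $L^2$ to $L^2$. For a local coupling, this allows at most linear growth. The theory has since been extended through linear programming \cite{BDT,DLT}, weak formulations \cite{PT} and reflected forward-backward equations \cite{CDD}. These works allow much more general dynamics, but the interaction is nonlocal, and the controls of \cite{DLT} stay in a compact set. Quadratic Hamiltonians appear in the cooperative problem \cite{CJS}, again with a nonlocal interaction. As far as we know, even the model $H=|p|^2$, $f=m^2$ is not covered.

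For MFG without stopping, local couplings have been studied at length. Weak solutions exist in great generality \cite{CGPT,Por}. Regular solutions are known under restrictions which tie the growth of $f$ to the dimension $d$ \cite{CG,GPS}, apart from special cases such as $H=|p|^2$ \cite{CLLP}. For instance, if $f=m^\alpha$, $d\geq3$ and $H$ has quadratic growth, then \cite{CG} requires $\alpha<2/(d-2)$. Whether such restrictions can be dropped is stated as an open question in \cite{CG} and, more recently, in \cite{Goffi}.

We address the corresponding question for games with stopping. Let $H$ have at most quadratic growth and let $f$ be local and bounded from below. Call a mixed solution strong if the density $m$ is bounded and the value function $u$ has two space derivatives in every $L^q$, $q<\infty$. We prove the following, with no restriction on the dimension in the existence and uniqueness statements.
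\begin{itemize}
\item The stationary problem always has a strong mixed solution, however fast $f$ grows (Theorem \ref{th:stat}).
\item The same is true for the time dependent problem if $H$ is subquadratic, or more generally is the sum of $\kappa|p|^2$, $\kappa\geq0$, and a subquadratic term. For any other $H$ it is true if $f$ is comparable to a nondecreasing function of $m$ with polynomial growth, for instance $f=m^\alpha$ with any $\alpha>0$ (Theorem \ref{th:time}).
\item Existence needs no convexity of $H$ and no continuity in $(t,x)$. The solution is unique if $H$ is convex and $f$ is increasing (Theorem \ref{th:uniq}).
\item The unconditional statement is false for the time dependent problem, even for monotone games with polynomial couplings (Proposition \ref{pr:blow}). Both problems may have no strong mixed solution if $H=|p|^\gamma$ with $\gamma>2$ (Proposition \ref{pr:super}).
\end{itemize}
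In particular, for $H=|p|^\gamma$ with $\gamma>1$, strong mixed solutions exist for all couplings bounded from below if and only if $\gamma\leq2$. One case is left open, see Remark \ref{rem:open}. Since we look for bounded densities, we take bounded data, whereas \cite{B} allows $m_0\in L^2$ and couplings which are not bounded from below.

Our starting point is that $u$ is bounded whatever $f$ is, because a player can always leave. For this reason our results do not settle the question without stopping. When $H$ is quadratic, a bound on $u$ only places the drift in a scale invariant Morrey space, which is not enough to bound $m$. We therefore follow the averages of $m$ through the dyadic scales around a point, and show that they can increase quickly at only few scales. In the time dependent problem, the density at a point is built by the past, while the bound on $u$ only controls the costs paid in the future. The main step is to relate the two, although players leave in between.

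Several tools are borrowed. Penalization and the proof of uniqueness come from \cite{B,LL}, the formulation with an exit measure from \cite{DLT}, and the Hopf--Cole variable from \cite{CLLP}. Subquadratic terms are handled like drifts of Kato class \cite{Zhang}. Counting bad scales with a bounded monotone quantity is familiar from geometric analysis \cite{CN}.

\subsection{The model}
A player moves in a domain $\Omega\subset\R^d$ according to $dX_t=\mathsf v_t\,dt+\sqrt2\,dW_t$. She chooses the control $\mathsf v$ and a stopping time $\tau$, which can exceed neither the horizon $T$ nor the exit time from $\Omega$, so as to minimize the expectation of
\[
\int_0^\tau\big(\mathsf L(t,X_t,\mathsf v_t)+f(t,X_t,m(t,X_t))\big)\,dt .
\]
Leaving is free; exit costs are added in Section \ref{sec:psi}. We write $z=(t,x)$ and $H(z,p)=\sup_{\mathsf v}(-\mathsf v\cdot p-\mathsf L(z,\mathsf v))$. Equilibria are described by
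\begin{equation*}\tag{COSMFG}
\begin{cases}
\max(-\partial_tu-\Delta u+H(z,\nabla u)-f(z,m),\,u)=0,\\
\partial_tm-\Delta m-\dv(mD_pH(z,\nabla u))\leq0,\\
\qquad\text{with equality in }\{u<0\},\\
u(T)=0,\quad m(0^-)=m_0,\quad u=m=0\text{ on }\partial\Omega .
\end{cases}
\end{equation*}
In the stationary problem $z=x$. As in \cite{B}, there is a discount, a death rate and a source $\rho$ of players:
\begin{equation*}\tag{SCOSMFG}
\begin{cases}
\max(-\Delta u+u+H(z,\nabla u)-f(z,m),\,u)=0,\\
-\Delta m+m-\dv(mD_pH(z,\nabla u))\leq\rho,\\
\qquad\text{with equality in }\{u<0\},\\
u=m=0\text{ on }\partial\Omega .
\end{cases}
\end{equation*}

We use the same notation for both problems. In the time dependent case,
\begin{gather*}
D=(0,T)\times\Omega,\qquad \Gamma=(\{T\}\times\overline\Omega)\cup([0,T]\times\partial\Omega),\\
\cL\xi=-\partial_t\xi-\Delta\xi,\qquad I(\xi)=\int_\Omega m_0\,\xi(0).
\end{gather*}
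In the stationary case, $D=\Omega$, $\Gamma=\partial\Omega$, $\cL\xi=-\Delta\xi+\xi$ and $I(\xi)=\int_\Omega\rho\,\xi$. We denote by $\cW$ the space of functions $\xi$ such that $\xi$, $\partial_t\xi$, $\nabla\xi$ and $D^2\xi$ belong to $L^q(D)$ for all $q<\infty$. For such functions, $\xi$ and $\nabla\xi$ are continuous on $\overline D$.

\begin{Def}\label{def}
Let $u\in\cW$ vanish on $\Gamma$, and let $m\geq0$ belong to $L^\infty(D)$ and to $L^2((0,T),H^1_0(\Omega))$ (to $H^1_0(\Omega)$ in the stationary case). Set $b=D_pH(z,\nabla u)$. The pair $(u,m)$ is a strong mixed solution if
\begin{itemize}
\item $\max(\cL u+H(z,\nabla u)-f(z,m),\,u)=0$ almost everywhere in $D$;
\item there is a finite measure $\mu\geq0$ on $\overline D$, concentrated on $\{u=0\}$, such that
\begin{equation}\label{eq:weak}
\int_Dm\,(\cL\xi+b\cdot\nabla\xi)+\int_{\overline D}\xi\,d\mu=I(\xi)\qquad\text{for all }\xi\in\cW;
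\end{equation}
\item $\int_{\{u=0\}}(f(z,m)-H(z,0))\,m=0$.
\end{itemize}
\end{Def}

The measure $\mu$ records where and when the players leave, including through $\Gamma$. A strong mixed solution is a mixed solution in the sense of \cite{B}, with the understanding that players who start in $\{u(0)=0\}$ may leave at once.

\subsection{Assumptions}
The following is assumed throughout, for some constant $C_0\geq1$.
\begin{itemize}
\item $\Omega$ is a bounded connected open set of class $C^2$ in $\R^d$, $d\geq1$.
\item $m_0$ and $\rho$ are nonnegative and belong to $L^\infty(\Omega)$.
\item $H(z,p)$ is measurable in $z$ and $C^1$ in $p$, with $|H(z,0)|\leq C_0$ and $|D_pH(z,p)|\leq C_0(1+|p|)$.
\item $f(z,s)$ is measurable in $z$, continuous in $s\geq0$ and bounded on $D\times[0,R]$ for every $R$, and $f\geq-C_0$.
\end{itemize}
For the time dependent problem we shall also assume one of the following two conditions.
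\begin{itemize}
\item[(A)] There are constants $\kappa\geq0$ and $\gamma\in[1,2)$ such that
\[
|D_pH(z,p)-2\kappa p|\leq C_0(1+|p|)^{\gamma-1}.
\]
\item[(B)] There are $\alpha\geq1$ and a nondecreasing function $\phi$ such that $0\leq\phi(s)\leq C_0(1+s)^\alpha$ and
\begin{equation}\label{eq:comp}
C_0^{-1}\phi(s)-C_0\leq f(z,s)\leq C_0\phi(s)+C_0 .
\end{equation}
\end{itemize}

Unless we say otherwise, $c$ and $C$ are positive constants which depend only on $\Omega$, $T$, $C_0$, $\|m_0\|_\infty$, $\|\rho\|_\infty$, and on $\kappa,\gamma$ or $\alpha$ when (A) or (B) is used. Functions defined on $D$, such as $u$, $\nabla u$, $m$ and $b$, are extended by $0$. Functions of $x$ alone are also regarded as functions on $\R^{1+d}$. We use the parabolic distance given by $|(t,x)|=\max(|t|^{1/2},|x|)$, and we set
\[
Q_r(z)=\{z'\in\R^{1+d}:|z'-z|<r\},\qquad Q_r=Q_r(0),\qquad a(z,r)=\frac1{|Q_r|}\int_{Q_r(z)}m .
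\]
These cylinders extend into both the past and the future. Finally, $\langle x\rangle=(1+|x|^2)^{1/2}$.

\part{First properties of the systems}
\section{Preliminary results}
In this section $(u,m)$ is a strong mixed solution of either problem.

\subsection{The obstacle problem}
We set $\nu=\cL u+H(z,\nabla u)+C_0$ in $D$. Up to a constant, this is the congestion cost which is actually paid.

\begin{Lemma}\label{le:w}
(i) We have $-C\leq u\leq0$ and $0\leq\nu\leq f(z,m)+C_0$ in $D$. The last inequality is an equality almost everywhere in $\{m>0\}$.

(ii) For a suitable constant $k_0\geq1$, the function $w=e^{-k_0u}-1$ satisfies $0\leq w\leq C\dist(z,\Gamma)$, $|\nabla u|\leq|\nabla w|$ and, almost everywhere in $D$,
\begin{equation}\label{eq:w}
\nu+c|\nabla w|^2+|b||\nabla w|-C\leq\partial_tw+\Delta w\leq C(1+\nu+|\nabla w|^2).
\end{equation}

(iii) In the sense of distributions in $(0,\infty)\times\R^d$,
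\begin{equation}\label{eq:wglobal}
\partial_tw+\Delta w\geq\nu+c|\nabla w|^2-C .
\end{equation}
Moreover $\int_{Q_r(z)}|\nabla w|^2\leq Cr^d$ for all $z$ and all $r\leq1$.
\end{Lemma}

\begin{proof}
Almost everywhere in $\{u=0\}$ the derivatives $\partial_tu$, $\nabla u$ and $D^2u$ vanish, so $\nu=H(z,0)+C_0\geq0$ there. In $\{u<0\}$ we have $\nu=f(z,m)+C_0\geq0$. The inequality $\nu\leq f(z,m)+C_0$ is part of the obstacle problem, and the last condition of Definition \ref{def} reads $\int_D(f(z,m)+C_0-\nu)m=0$. Next, $\cL u+B\cdot\nabla u\geq-2C_0$ with the bounded field $B=\int_0^1D_pH(z,s\nabla u)\,ds$. By the maximum principle $u\geq-2C_0(T-t)$, or $u\geq-2C_0$ in the stationary case. This proves (i).

Since $|H(z,p)|\leq C_0(1+|p|)^2$, we have in both cases
\begin{equation}\label{eq:u}
|\partial_tu+\Delta u+\nu|\leq C(1+|\nabla u|^2).
\end{equation}
Now $\partial_tw+\Delta w=k_0e^{-k_0u}(k_0|\nabla u|^2-\partial_tu-\Delta u)$, $|\nabla w|=k_0e^{-k_0u}|\nabla u|$ and $|b|\leq C_0(1+|\nabla u|)$. So \eqref{eq:w} holds if $k_0$ is large. By comparison $w\leq Ch$, where $-\Delta h=1$ in $\Omega$ and $h=0$ on $\partial\Omega$. Together with the lower bound on $u$, this gives $w\leq C\dist(z,\Gamma)$.

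Let $\eta\geq0$ be smooth with compact support in $\R^{1+d}$. We multiply \eqref{eq:w} by $\eta$ and integrate by parts. The boundary terms are $-\int w(0)\eta(0)$ and the integral of $\eta$ against the outer normal derivative of $w$ on $\partial\Omega$. Both are nonpositive, hence
\[
\int_{\{t>0\}}(\nu+c|\nabla w|^2-C)\,\eta\leq\int_{\{t>0\}}w\,(\Delta\eta-\partial_t\eta).
\]
This gives \eqref{eq:wglobal}. The last estimate follows by taking for $\eta$ a cutoff between $Q_r(z)$ and $Q_{2r}(z)$.
\end{proof}

The next estimate is classical. We indicate the argument because we need its scaling.

\begin{Lemma}\label{le:grad}
We have $\|\nabla u\|_\infty\leq C(1+\|\nu\|_\infty)^{1/2}$.
\end{Lemma}

\begin{proof}
Let $\Lambda=(1+\|\nu\|_\infty)^{1/2}$ and $N=\|\nabla u\|_\infty$. We may assume $N\geq\Lambda$. By \eqref{eq:u}, $|\partial_tu+\Delta u|\leq C(\Lambda^2+|\nabla u|^2)$ in $(0,\infty)\times\Omega$. For $z=(t,x)$ in this set, let $o(z,r)$ be the oscillation of $u$ on $[t,t+r^2]\times B_r(x)$. A parabolic dilation of ratio $\Lambda$ reduces the inequality to the case $\Lambda=1$, and only flattens the boundary. The H\"older estimate up to the boundary for bounded solutions of equations with quadratic growth \cite[Chapter V, Theorem 1.1]{LSU} then gives a constant $\beta>0$ such that $o(z,r)\leq C(\Lambda r)^\beta$ for $r\leq1/\Lambda$. The interior and boundary gradient estimates for the heat equation give
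\[
|\nabla u(z)|\leq Cr^{-1}o(z,r)+Cr\|\partial_tu+\Delta u\|_{L^\infty(D)}\qquad(r\leq1).
\]
With $r=\epsilon/N$ and $\epsilon\leq1$ we obtain $N\leq C\epsilon^{-1}N(\Lambda/N)^\beta+C\epsilon N$. Choosing $\epsilon$ small yields $N\leq C\Lambda$.
\end{proof}

\subsection{The equation in $m$}
Taking $\xi=1$ in \eqref{eq:weak}, and also $\xi=T-t$ in the time dependent case, we find
\begin{equation}\label{eq:mass}
\mu(\overline D)+\int_Dm\leq C,\qquad\text{hence}\qquad a(z,r)\leq C(1+r^{-d-2}).
\end{equation}
Pointwise bounds will come from a local form of Duhamel's formula.

\begin{Lemma}\label{le:duh}
Let $v\geq0$, $J$, $h$ and $v_0$ be bounded, and assume that $\partial_tv-\Delta v\leq\dv J+h+v_0(x)\delta_{t=0}$ in $\mathcal D'(\R^{1+d})$. For every $r>0$ and almost every $z$,
\[
v(z)\leq\|v_0\|_\infty+C_d\int_{Q_r(z)}\Big(\frac{v(z')}{|Q_r|}+\frac{|J(z')|}{|z-z'|^{d+1}}+\frac{|h(z')|}{|z-z'|^d}\Big)dz',
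\]
where $C_d\geq1$ depends only on $d$.
\end{Lemma}

\begin{proof}
Let $G$ be the heat kernel, let $\eta$ be a cutoff between $Q_{r/2}$ and $Q_r$, and let $E=\eta G$. Then $0\leq E\leq G\leq C|z|^{-d}$, $|\nabla E|\leq C|z|^{-d-1}$ and $(\partial_t-\Delta)E=\delta_0+E'$, where $|E'|\leq Cr^{-d-2}\mathbf 1_{Q_r}$. It suffices to convolve the inequality with $E$.
\end{proof}

By \eqref{eq:weak}, the lemma applies to $v=m$ and $J=mb$, with $(h,v_0)$ equal to $(0,m_0)$ or to $(\rho,0)$. So there is a constant $M_0\geq1$ such that, for $r\leq1$ and almost every $z$,
\begin{equation}\label{eq:pot}
m(z)\leq M_0+C_d\,a(z,r)+C_d\int_{Q_r(z)}\frac{(m|b|)(z')}{|z-z'|^{d+1}}\,dz'.
\end{equation}
The last term is at most $Cr\|b\|_\infty\|m\|_\infty$. Therefore
\begin{equation}\label{eq:sup}
\|m\|_\infty\leq2M_0+2C_d\sup_{z\in D}a(z,r)\qquad\text{if }r\leq\frac{c}{1+\|b\|_\infty}.
\end{equation}
Note that \eqref{eq:mass}--\eqref{eq:sup} only use that $m\geq0$ and $b$ are bounded and satisfy \eqref{eq:weak} for some $\mu\geq0$.

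We now use that players only leave in $\{u=0\}$. Set $\cA\xi=\partial_t\xi+\Delta\xi-b\cdot\nabla\xi$. If $\xi\in\cW$ is nonnegative and vanishes on $\{u=0\}$, then \eqref{eq:weak} gives
\begin{equation}\label{eq:test}
\int_Dm\,\cA\xi\leq0\ \text{ (time dependent case)},\qquad\int_Dm\,\cA\xi\leq\int_Dm\,\xi\ \text{ (stationary case)}.
\end{equation}

\begin{Lemma}\label{le:energy}
For all $z$ and all $r\leq1$,
\[
\int_{Q_r(z)}m\,(\nu+|\nabla w|^2)\leq\frac C{r^2}\int_{Q_{2r}(z)}m .
\]
\end{Lemma}

\begin{proof}
Let $\eta$ be a cutoff between $Q_r(z)$ and $Q_{2r}(z)$, or between the corresponding balls in the stationary case. By \eqref{eq:w}, the bound $|b|\leq C_0(1+|\nabla w|)$ and Young's inequality,
\begin{align*}
\cA(w\eta^2)&=\eta^2\cA w+4\eta\nabla\eta\cdot\nabla w+w\big(\partial_t(\eta^2)+\Delta(\eta^2)-2\eta\,b\cdot\nabla\eta\big)\\
&\geq\eta^2\Big(\nu+\frac c2|\nabla w|^2\Big)-\frac C{r^2}\mathbf 1_{\{\eta>0\}} .
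\end{align*}
We conclude with \eqref{eq:test} for $\xi=w\eta^2$.
\end{proof}

\section{The penalized system}
We follow the strategy of \cite{B}, with a $C^1$ penalization which avoids set-valued maps.

\begin{Prop}\label{pr:bounded}
If $f$ is bounded, both problems have a strong mixed solution.
\end{Prop}

\begin{proof}
Assume first that $H$ and $D_pH$ are bounded. For the moment, constants may depend on these bounds and on $\|f\|_\infty$. Given $\epsilon>0$ and $m'\geq0$ in $L^2(D)$, let $u\in\cW$ be the unique solution of
\[
\cL u+H(z,\nabla u)+\frac1\epsilon(u^+)^2=f(z,m')\ \text{ in }D,\qquad u=0\ \text{ on }\Gamma .
\]
Comparison with a constant gives $\epsilon^{-1}(u^+)^2\leq\|f\|_\infty+C_0$. Hence $u$ is bounded in $\cW$, uniformly in $\epsilon$ and $m'$.

Let $b=D_pH(z,\nabla u)$, $V=2u^+/\epsilon$ and $\mathcal P=\cL+b\cdot\nabla+V$. This operator has bounded coefficients and satisfies the maximum principle. By the linear theory \cite{GT,LSU}, the adjoint Dirichlet problem
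\[
\int_Dm\,\mathcal P\zeta=I(\zeta)\qquad\text{for all }\zeta\in\cW\text{ which vanish on }\Gamma
\]
has a unique solution $m$ of finite energy, which is nonnegative and bounded. For $\xi\in\cW$, let $\zeta$ solve $\mathcal P\zeta=\mathcal P\xi$ with $\zeta=0$ on $\Gamma$. Then $I(\xi)-\int_Dm\,\mathcal P\xi=I(\xi-\zeta)$, which is nonnegative if $\xi\geq0$ on $\Gamma$. This linear form is therefore given by a measure $\mu_\Gamma\geq0$ on $\Gamma$, and \eqref{eq:weak} holds with $\mu=Vm\,dz+\mu_\Gamma$.

By \eqref{eq:mass} and \eqref{eq:sup}, $\mu(\overline D)$ and $\|m\|_\infty$ are bounded uniformly in $\epsilon$ and $m'$. Testing the equation against $m$ bounds $\nabla m$ in $L^2(D)$. In the time dependent case, $\partial_tm$ is bounded in $L^2((0,T),H^{-1}(\Omega))+L^1(D)$. So $m$ stays in a fixed compact subset of $L^2(D)$, by \cite[Corollary 4]{Simon} or by Rellich's theorem. Compactness and uniqueness imply that $m'\mapsto m$ is continuous in $L^2(D)$. By Schauder's theorem it has a fixed point $m_\epsilon$, with associated $u_\epsilon$, $V_\epsilon$ and $\mu_\epsilon$.

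Along a sequence $\epsilon\to0$, we have $u_\epsilon\to u$ weakly in $\cW$, $(u_\epsilon,\nabla u_\epsilon)\to(u,\nabla u)$ uniformly, and $m_\epsilon\to m$ almost everywhere. Moreover $\mu_\epsilon\to\mu$ as measures and $\lambda_\epsilon:=\epsilon^{-1}(u_\epsilon^+)^2\to\lambda$ weakly-$*$ in $L^\infty$. In the limit $u\leq0$, $\lambda\geq0$, $\lambda=0$ in $\{u<0\}$, and $\cL u+H(z,\nabla u)+\lambda=f(z,m)$. Identity \eqref{eq:weak} passes to the limit. Since $\mu_\epsilon$ is concentrated on $\{u_\epsilon\geq0\}$, $\mu$ is concentrated on $\{u=0\}$. Finally,
\[
\int_D\lambda_\epsilon m_\epsilon=\frac12\int_Du_\epsilon^+V_\epsilon m_\epsilon\leq C\sqrt\epsilon .
\]
Thus $\int_D\lambda m=0$, which is the last condition of Definition \ref{def}.

For a general $H$, consider $H_R=\chi(p/R)H$, where $R\geq1$ and $\chi$ is a cutoff between $B_1$ and $B_2$. This Hamiltonian satisfies our assumptions with a constant independent of $R$. By Lemmas \ref{le:w} and \ref{le:grad}, the corresponding solution satisfies $\|\nabla u\|_\infty\leq C(1+\|f\|_\infty)^{1/2}$, with $C$ independent of $R$. For large $R$ it is a solution for $H$.
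\end{proof}

\begin{Rem}\label{rem:trunc}
The truncations $f_R=\min(f,R)$, $R\geq0$, satisfy the assumptions made on $f$ with the same constants. This includes (B), with $\min(\phi,R)$ in place of $\phi$. Suppose we have proved that all strong mixed solutions satisfy $\|m\|_\infty\leq C$. If $R$ exceeds the supremum of $f$ on $D\times[0,C]$, then the solution given by Proposition \ref{pr:bounded} for $f_R$ is a solution for $f$. Existence thus reduces to an a priori bound on $m$.
\end{Rem}

\section{Concentration scales}\label{sec:conc}
Let again $(u,m)$ be a strong mixed solution of either problem. We fix an integer $n\geq1$, on which the constants of this section may depend, and we set $\theta=2^{-d-4}/C_d$. For $z_0\in\R^{1+d}$ and $j\in\mathbb Z$, let
\[
r_j=2^{-j},\qquad a_j=a(z_0,r_j),\qquad A_j=\max\Big(4M_0,\ \sup_{i\leq j}a_i\Big).
\]
We have $A_j\leq A_{j+1}\leq2^{d+2}A_j$, and $A_0\leq C$ by \eqref{eq:mass}.

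\begin{Def}
The integer $j$ is a concentration scale at $z_0$ if $a_j=A_j$ and $A_{j-n}\leq\theta A_j$. We denote by $\cN(i,j)$ the number of concentration scales in $(i,j]$.
\end{Def}

Away from such scales, the averages grow slowly.

\begin{Lemma}\label{le:growth}
If $2^{\delta n}\geq1/\theta$, then for all $i\leq j$,
\[
A_j\leq2^{\delta(j-i)}\,2^{n(d+2)(1+\cN(i,j))}A_i .
\]
\end{Lemma}

\begin{proof}
Suppose that $A_l>A_{l-n}/\theta$. Then $A_l=a_{l'}=A_{l'}$ for some $l'\in(l-n,l]$, and $A_{l'-n}\leq A_{l-n}<\theta A_{l'}$. So $l'$ is a concentration scale. Hence, across a block of $n$ consecutive integers, $A$ grows at most by the factor $2^{\delta n}$ if the block contains no concentration scale, and at most by $2^{n(d+2)}$ in any case. We cut $(i,j]$ into such blocks and a remainder.
\end{proof}

At a concentration scale $j$ at $z_0=(t_0,x_0)$, we write $r=r_j$ and
\[
(\tilde m,\tilde w,\tilde b,\tilde\nu)(t,x)=(m/a_j,\ w,\ rb,\ r^2\nu)(t_0+r^2t,\,x_0+rx).
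\]
The next lemma says that concentration requires a value function which is not flat, and that a fixed proportion of the players survives it.

\begin{Lemma}\label{le:conc}
There is a constant $L$, which is a power of $2$, such that at every concentration scale with $r\leq1/L$:
\begin{itemize}
\item[(a)] $\int_{Q_R}\tilde m\,(\tilde\nu+|\nabla\tilde w|^2)\leq CR^d$ for $1\leq R\leq1/r$;
\item[(b)] the set $Q_L\cap\{|\nabla\tilde w|\geq1/L\}$ has measure at least $1/L$;
\item[(c)] in the time dependent case, the set $Q_L\cap\{t>4\}\cap\{\tilde m\geq1/L\}$ has measure at least $1/L$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $R_0=2^n$. The average of $\tilde m$ equals $1$ on $Q_1$, is at most $\theta$ on $Q_{R_0}$, and is at most $1$ on $Q_{2^k}$ for every $k\geq0$. In particular,
\begin{equation}\label{eq:tail}
\int_{Q_R}\tilde m\leq CR^{d+2}\qquad(R\geq1),
\end{equation}
and (a) follows from Lemma \ref{le:energy}. Since $a_j\geq4M_0$, inequality \eqref{eq:pot} becomes
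\begin{equation}\label{eq:potr}
\tilde m(z)\leq\frac14+\frac{C_d}{|Q_s|}\int_{Q_s(z)}\tilde m+C_d\int_{Q_s(z)}\frac{(\tilde m|\tilde b|)(z')}{|z-z'|^{d+1}}\,dz'\qquad(s\leq1/r).
\end{equation}
We have $|\tilde b|\leq C_0(r+|\nabla\tilde w|)$, so (a) and \eqref{eq:tail} bound $\tilde m|\tilde b|$ locally in $L^1$. The kernel $|z|^{-d-1}$ is locally in $L^q$ for $q=(d+3)/(d+2)$. Taking $s=1$, we get
\begin{equation}\label{eq:Lq}
\|\tilde m\|_{L^q(Q_R)}\leq C_R,\qquad\text{hence}\qquad\int_E\tilde m\leq C_R|E|^{\frac1{d+3}}\ \text{ for }E\subset Q_R,
\end{equation}
whenever $1\leq R\leq1/(2r)$. From now on $r$ is taken small enough.

To prove (b), we take $s=R_0/2$ in \eqref{eq:potr} and average over $z\in Q_1$. As $Q_s(z)\subset Q_{R_0}$, the second term is at most $2^{d+2}C_d\theta=1/4$. Hence $\int_{Q_{R_0}}\tilde m|\tilde b|\geq c$, and for small $r$,
\begin{equation}\label{eq:drift}
\int_{Q_{R_0}}\tilde m\,|\nabla\tilde w|\geq c .
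\end{equation}
Let $E=Q_{R_0}\cap\{|\nabla\tilde w|\geq\epsilon\}$. By the Cauchy--Schwarz inequality, (a) and \eqref{eq:Lq}, the left hand side of \eqref{eq:drift} is at most $C\epsilon+C|E|^{1/(2d+6)}$. Choosing $\epsilon$ small gives $|E|\geq c$.

To prove (c), let $\chi$ be smooth and nonincreasing, equal to $1$ for $t\leq R_0^2$ and to $0$ for $t\geq R_0^2+1$. For $\Lambda\geq1$, let $\omega=\chi(t)e^{\Lambda t-\langle x\rangle}$, so that $|\nabla\omega|+|\Delta\omega|\leq C\omega$. Let $\tilde\cA=\partial_t+\Delta-\tilde b\cdot\nabla$. By \eqref{eq:w}, $\tilde\cA(\tilde w^2)\geq2|\nabla\tilde w|^2-Cr^2$ in the rescaled domain. Hence, with $C$ independent of $\Lambda$,
\[
\tilde\cA(\tilde w^2\omega)\geq\omega\big(2|\nabla\tilde w|^2-Cr^2-C\tilde w|\nabla\tilde w|+(\Lambda-C)\tilde w^2\big)+\tilde w^2\chi'e^{\Lambda t-\langle x\rangle}.
\]
We fix $\Lambda$ so large that the bracket is at least $|\nabla\tilde w|^2-Cr^2$. Then $\omega\geq c$ on $Q_{R_0}$, and $(\chi+|\chi'|)e^{\Lambda t-\langle x\rangle}\leq Ce^{-|z|}$. Also $\chi'$ vanishes for $t\leq4$. The function $\tilde w^2\omega$ vanishes on the contact set, so \eqref{eq:test} gives
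\[
\int_{Q_{R_0}}\tilde m\,|\nabla\tilde w|^2\leq Cr^2\int_{\R^{1+d}}\tilde m\,e^{-|z|}+C\int_{\{t>4\}}\tilde m\,e^{-|z|}.
\]
The left hand side is bounded from below, by \eqref{eq:drift} and the Cauchy--Schwarz inequality. By \eqref{eq:tail}, the integral of $\tilde me^{-|z|}$ is bounded, and the contribution of $\{|z|\geq R\}$ is uniformly small for large $R$. So there is a constant $R_1$ such that $\int_{Q_{R_1}\cap\{t>4\}}\tilde m\geq c$ for small $r$. If $E=Q_{R_1}\cap\{t>4\}\cap\{\tilde m\geq\epsilon\}$, this integral is at most $C\epsilon+C|E|^{1/(d+3)}$ by \eqref{eq:Lq}. Again $|E|\geq c$ for small $\epsilon$. It remains to take $L$ large.
\end{proof}

\part{The stationary problem}
\section{Existence of mixed solutions}

\begin{Theorem}\label{th:stat}
There exists a strong mixed solution of (SCOSMFG). Every strong mixed solution satisfies $\|m\|_\infty\leq C$, where $C$ depends only on $\Omega$, $C_0$ and $\|\rho\|_\infty$.
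\end{Theorem}

\begin{proof}
By Remark \ref{rem:trunc} it is enough to prove the bound. We use Section \ref{sec:conc} with $n$ such that $2^{n/2}\geq1/\theta$. We write $a_j(x)$ and $A_j(x)$ to display the center; here $a_j(x)$ is the average of $m$ on $B_{r_j}(x)$.

\emph{Step 1: there are few concentration scales.} By \eqref{eq:wglobal}, for a suitable $C$, $\sigma=\Delta w+C$ is a measure on $\R^d$ with $\sigma\geq c|\nabla w|^2$. Let $\epsilon_j(x)=r_j^{2-d}\sigma(B_{r_j}(x))$, and fix an integer $\ell$ with $2^\ell\geq1+\operatorname{diam}\Omega$. The average of $w$ on $\partial B_R(x)$ equals
\[
w(x)+\int_0^R\frac{\Delta w(B_s(x))}{|\partial B_s|}\,ds .
\]
Since $w$ is bounded and $\epsilon_j(x)\leq C\int_{r_j}^{2r_j}s^{1-d}\sigma(B_s(x))\,ds$, we obtain
\begin{equation}\label{eq:dini}
\sum_{j\geq-\ell}\epsilon_j(x)\leq C\qquad\text{for all }x\in\R^d .
\end{equation}
If $j$ is a concentration scale at $x$ and $r_j\leq1/L$, Lemma \ref{le:conc}(b) gives $\epsilon_{j-\log_2L}(x)\geq c$. So the number of positive concentration scales is bounded, and by Lemma \ref{le:growth},
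\begin{equation}\label{eq:half}
A_j(x)\leq C\,2^{(j-i)/2}A_i(x)\qquad\text{for }0\leq i\leq j\text{ and }x\in\R^d .
\end{equation}

\emph{Step 2: the fluxes are summable.} Fix $x\in\Omega$ and $i\geq0$. We claim that, for every $y$,
\begin{equation}\label{eq:kernel}
\int_{B_{r_i}(x)}\frac{m(x')}{|x'-y|^{d-1}}\,dx'\leq\frac{C\,r_i^d\,A_i(x)}{\max(r_i,|y-x|)^{d-1}} .
\end{equation}
This is clear if $|y-x|\geq2r_i$. Otherwise $B_{r_l}(y)\subset B_{4r_l}(x)$ for all $l\leq i$, so $A_i(y)\leq4^dA_i(x)$. By \eqref{eq:half} at the point $y$, the integral over $B_{r_i}(y)$ is at most $C\sum_{j\geq i}r_ja_j(y)\leq Cr_iA_i(x)$. The rest of the integral is at most $Cr_ia_i(x)$. This proves \eqref{eq:kernel}.

Since $w$ is supported in $\overline\Omega$, it is the Newtonian potential of $-\Delta w$. Hence, for almost every $x'\in\Omega$,
\[
|b(x')|\leq C_0(1+|\nabla w(x')|)\leq C+C\int_{\overline\Omega}\frac{\sigma(dy)}{|x'-y|^{d-1}} .
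\]
We multiply by $m$, integrate over $B_{r_i}(x)$, use \eqref{eq:kernel}, and cut $\overline\Omega$ into dyadic annuli around $x$. This gives
\begin{equation}\label{eq:flux}
r_i^{1-d}\int_{B_{r_i}(x)}m|b|\leq Ce_iA_i(x),\qquad\text{where }e_i=r_i+\sum_{l=-\ell}^i2^{l-i}\epsilon_l(x).
\end{equation}
By \eqref{eq:dini}, $\sum_{i\geq0}e_i\leq C$.

\emph{Step 3: conclusion.} Let $z_0=(0,x)$ and $j\geq1$. We average \eqref{eq:pot}, with $r=1/2$, over $z\in Q_{r_j}(z_0)$. Only points $z'\in Q_1(z_0)$ contribute, and the average of $|z-z'|^{-d-1}$ is at most $C\max(r_j,|z'-z_0|)^{-d-1}$. Therefore
\[
a_j(x)\leq C+C\sum_{i=0}^jr_i^{1-d}\int_{B_{r_i}(x)}m|b| .
\]
The term $i=j$ is at most $2^{d-1}$ times the term $i=j-1$. With \eqref{eq:flux} we get
\[
A_j(x)\leq C+C\sum_{i=0}^{j-1}e_iA_i(x).
\]
By the discrete Gronwall lemma, $A_j(x)\leq C$ for all $j$. We conclude by Lebesgue's differentiation theorem.
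\end{proof}

\section{Uniqueness of mixed solutions}
The argument is that of Lasry and Lions, as adapted to stopping in \cite{B}. It is the same for the two problems, so we give it once.

\begin{Theorem}\label{th:uniq}
Assume that $H$ is convex in $p$ and that $f$ is nondecreasing in $m$. Then, for either problem, all strong mixed solutions have the same value function. If $f$ is strictly increasing in $m$, they also have the same density.
\end{Theorem}

\begin{proof}
Let $(u_1,m_1)$ and $(u_2,m_2)$ be two solutions, with drifts $b_1$ and $b_2$, and let $g_j=\cL u_j+H(z,\nabla u_j)$. By \eqref{eq:weak} and Lemma \ref{le:w}(i),
\begin{equation}\label{eq:cross}
\begin{gathered}
\int_Dm_i\,(\cL u_j+b_i\cdot\nabla u_j)\geq I(u_j),\quad\text{with equality if }i=j,\\
g_j\leq f(z,m_j),\quad\text{with equality in }\{m_j>0\}.
\end{gathered}
\end{equation}
By convexity, $b_1\cdot\nabla(u_2-u_1)\leq H(z,\nabla u_2)-H(z,\nabla u_1)$. Hence
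\[
I(u_2-u_1)\leq\int_Dm_1(g_2-g_1)\leq\int_Dm_1\big(f(z,m_2)-f(z,m_1)\big).
\]
Adding the symmetric inequality, we obtain
\begin{equation}\label{eq:LL}
\int_D\big(f(z,m_1)-f(z,m_2)\big)(m_1-m_2)\leq0 .
\end{equation}
So $f(z,m_1)=f(z,m_2)$ almost everywhere, and $m_1=m_2$ if $f$ is strictly increasing. In the open set $\{u_1>u_2\}$ we have $u_2<0$, hence $g_1\leq g_2$. By the maximum principle this set is empty. By symmetry, $u_1=u_2$.
\end{proof}

\part{The time dependent problem}
\section{Existence of mixed solutions}

\begin{Theorem}\label{th:time}
Assume (A) or (B). Then there exists a strong mixed solution of (COSMFG), and every strong mixed solution satisfies $\|m\|_\infty\leq C$.
\end{Theorem}

By Remark \ref{rem:trunc}, it is again enough to prove the bound. In this section $(u,m)$ is a strong mixed solution of (COSMFG).

\subsection{The case of assumption (A)}
Let $H_1=H-\kappa|p|^2$, $b_1=b-2\kappa\nabla u$ and $v=me^{\kappa u}$, so that $cm\leq v\leq m$. For a smooth function $\xi$, a direct computation gives
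\[
(\cL+b\cdot\nabla)(\xi e^{\kappa u})=e^{\kappa u}\Big(\cL\xi+b_1\cdot\nabla\xi+\kappa\big(\nu-C_0-H_1(z,\nabla u)+b_1\cdot\nabla u\big)\xi\Big).
\]
Let $P=1+|\nabla u|$. By (A), $|b_1|\leq CP^{\gamma-1}$ and $|H_1(z,\nabla u)|\leq CP^\gamma$. We use $\xi e^{\kappa u}$ in \eqref{eq:weak}, with $\xi\geq0$. Since $\kappa\nu\geq0$ and $u\leq0$, we find
\[
\partial_tv-\Delta v\leq\dv(vb_1)+CP^\gamma v+m_0\,\delta_{t=0}\qquad\text{in }\mathcal D'(\R^{1+d}).
\]
By Lemma \ref{le:w} and Jensen's inequality, $\int_{Q_s(z)}P^\beta\leq Cs^{d+2-\beta}$ for $s\leq1$ and $0\leq\beta\leq2$. Summing over the dyadic values $s=2^{-k}r$ gives, for $r\leq1$,
\[
\int_{Q_r(z)}\Big(\frac{P(z')^{\gamma-1}}{|z-z'|^{d+1}}+\frac{P(z')^\gamma}{|z-z'|^d}\Big)dz'\leq Cr^{2-\gamma}.
\]
Lemma \ref{le:duh} and \eqref{eq:mass} now yield $\|v\|_\infty\leq Cr^{-d-2}+Cr^{2-\gamma}\|v\|_\infty$. Choosing $r$ small proves Theorem \ref{th:time} under (A). \qed

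\subsection{Flat scales}
We now assume \eqref{eq:comp} for some nondecreasing $\phi\geq0$. The growth of $\phi$ plays no role in this subsection. We keep the integer $n$ and the constant $L$ of Section \ref{sec:conc}. For $z_0\in D$, let
\[
S(r)=\sup\{w(z):z\in Q_r(z_0),\ t>0\}.
\]
This function is nondecreasing and bounded by $C$. For $K\geq2$, we say that $j$ is \emph{$K$-flat} if
\[
r_j\leq1/K\qquad\text{and}\qquad S(Kr_j)-S(r_j)\leq1/K .
\]
This condition becomes stronger as $K$ increases. Since $\sum_j(S(Kr_j)-S(r_j))\leq C\log K$, at most $CK\log K$ positive integers fail to be $K$-flat.

At a flat concentration scale, the cost must be small in the future, because $w$ is almost constant there. It cannot be small in the past as well, for then nothing would push the players together. The next lemma expresses these two facts in terms of $\phi$.

\begin{Lemma}\label{le:flat}
There is a constant $L'$ with the following property. For every $\epsilon>0$ there is $K$ such that every $K$-flat concentration scale $j$, at any point of $D$, satisfies
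\[
r_j^2\,\phi(a_j/L)\leq\epsilon\qquad\text{and}\qquad r_j^2\,\phi(L'a_j)\geq1/L' .
\]
The constant $L'$ depends only on $\Omega$, $T$, $C_0$, $\|m_0\|_\infty$ and $n$, and $K$ depends also on $\epsilon$.
\end{Lemma}

\begin{proof}
Consider any sequence of problems with the same constants, of solutions, of points of $D$, and of $K_k$-flat concentration scales, with $K_k\to\infty$. In this proof $r_k$, $a_k$, $\phi_k$, $\tilde m_k$, $\tilde w_k$ and $\tilde\nu_k$ refer to the $k$-th term of the sequence. Note that $r_k\to0$. Arguing by contradiction, it is enough to prove the following two assertions, and we may pass to subsequences when doing so.
\begin{itemize}
\item[(1)] $r_k^2\phi_k(a_k/L)\to0$.
\item[(2)] There is no sequence $L_k\to\infty$ such that $r_k^2\phi_k(L_ka_k)\to0$.
\end{itemize}

Let $\tau_k<0$ be the initial time in the rescaled variables, let $S_k=S(K_kr_k)$, and let $v_k=S_k-\tilde w_k$ in $\{t>\tau_k\}$. We may assume that $\tau_k\to\tau\in[-\infty,0]$ and $S_k\to S_\infty$. The functions $v_k$ are continuous and uniformly bounded, and they are nonnegative in $Q_{K_k}\cap\{t>\tau_k\}$. By \eqref{eq:wglobal},
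\begin{equation}\label{eq:v}
-\partial_tv_k-\Delta v_k\geq\tilde\nu_k+c|\nabla\tilde w_k|^2-Cr_k^2\qquad\text{in }\mathcal D'(\{t>\tau_k\}).
\end{equation}
Testing against cutoffs, we see that for every open set $O\subset\{t>\tau\}$,
\begin{equation}\label{eq:impl}
v_k\to0\text{ in }L^1_{loc}(O)\quad\Longrightarrow\quad\tilde\nu_k+|\nabla\tilde w_k|^2\to0\text{ in }L^1_{loc}(O).
\end{equation}

\emph{Proof of (1).} By flatness, there is $(t_k,x_k)\in Q_1$ with $t_k>\tau_k$ and $v_k(t_k,x_k)\leq2/K_k$. Fix $R\geq2$. For large $k$, the function $v_k+Cr_k^2(R^2-t)$ is a nonnegative supersolution of the backward heat equation in $[t_k,R^2]\times\overline{B_{2R}}$. The Dirichlet heat kernel of $B_{2R}$ has a positive lower bound on $B_1\times B_R$ for times in $[1,R^2+1]$. By comparison,
\[
\int_{B_R}v_k(t,x)\,dx\leq C_R\big(v_k(t_k,x_k)+r_k^2\big)\qquad\text{for }2\leq t\leq R^2 .
\]
Thus $v_k\to0$ in $L^1_{loc}(\{t>2\})$, and so does $\tilde\nu_k$ by \eqref{eq:impl}. On the set given by Lemma \ref{le:conc}(c), the original density is at least $a_k/L>0$. By Lemma \ref{le:w}(i) and \eqref{eq:comp}, we have $\tilde\nu_k\geq C_0^{-1}r_k^2\phi_k(a_k/L)$ there. This set lies in $Q_L\cap\{t>4\}$ and has measure at least $1/L$, so (1) follows.

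\emph{Proof of (2).} Suppose that such a sequence $L_k$ exists. We have $\nu\leq C_0\phi(m)+2C_0$. Separating the sets $\{\tilde m_k\leq L_k\}$ and $\{\tilde m_k>L_k\}$ and using Lemma \ref{le:conc}(a), we get for every fixed $R\geq1$
\begin{equation}\label{eq:nu}
\int_{Q_R}\tilde\nu_k\leq C_Rr_k^2\big(1+\phi_k(L_ka_k)\big)+\frac1{L_k}\int_{Q_R}\tilde m_k\tilde\nu_k\longrightarrow0 .
\end{equation}

We claim that $v_k\to0$ in $L^1_{loc}(\{t>\tau\})$. If $S_\infty=0$, this is clear, since $0\leq v_k\leq S_k$ in $Q_{K_k}\cap\{t>\tau_k\}$. Assume $S_\infty>0$. Then $\tilde w_k(t_k,x_k)\to S_\infty$. As $w\leq C\dist(z,\Gamma)$, the centers of the original cylinders stay at a positive distance from $\Gamma$. So every compact subset of $\{t>\tau\}$ lies in the rescaled domain for large $k$. There, the second inequality in \eqref{eq:w} gives a constant $C_1$ such that
\[
-\partial_tv_k-\Delta v_k\leq C_1\big(r_k^2+\tilde\nu_k+|\nabla v_k|^2\big).
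\]
Hence $y_k=e^{C_1v_k}-1$ satisfies $-\partial_ty_k-\Delta y_k\leq C(r_k^2+\tilde\nu_k)$. Let $y$ be a weak-$*$ limit of $y_k$ in $\{t>\tau\}$. It is bounded and nonnegative, it vanishes for $t>2$, and $-\partial_ty-\Delta y\leq0$ by \eqref{eq:nu}. The function $Y(t)=\int y(t,x)e^{-\langle x\rangle}dx$ then satisfies $-Y'\leq CY$ in the sense of distributions. So $e^{Ct}Y$ is nonnegative, nondecreasing and zero for $t>2$, which forces $y=0$. On every compact set, $0\leq C_1v_k\leq y_k$ for large $k$. The claim follows.

By \eqref{eq:impl}, $\nabla\tilde w_k\to0$ in $L^2_{loc}(\{t>\tau\})$. Since $\nabla\tilde w_k=0$ for $t<\tau_k$, we obtain that $\nabla\tilde w_k\to0$ in measure on $Q_L$. This contradicts Lemma \ref{le:conc}(b).
\end{proof}

\subsection{The case of assumption (B)}
As $\phi$ is nondecreasing, Lemma \ref{le:flat} forces the concentration scales to be sparse.

\begin{Lemma}\label{le:morrey}
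Assume \eqref{eq:comp} for some nondecreasing $\phi\geq0$. For every $\delta>0$ there is a constant $C_\delta$ such that
\[
a(z_0,r_j)\leq C_\delta\,r_j^{-2\delta}\qquad\text{for all }z_0\in D\text{ and }j\geq0 .
\]
\end{Lemma}

\begin{proof}
We choose the parameters in the following order. First take $n$ with $2^{\delta n}\geq1/\theta$; this determines $L$ and $L'$. Next take integers $k_1$ and $N$ with $2^{k_1}\geq LL'$ and $N\geq n^2(d+2)k_1/\delta$. Finally, let $K$ be given by Lemma \ref{le:flat} for $\epsilon=4^{-N}/L'$.

We claim that a block of $N$ consecutive integers contains at most $nk_1$ concentration scales which are $K$-flat. Suppose that it contains such scales $j_0<j_1<\dots<j_{nk_1}$. Since $j_{ln}\leq j_{(l+1)n}-n$, we have $A_{j_{ln}}\leq\theta A_{j_{(l+1)n}}$ for $0\leq l<k_1$. With $i=j_0$ and $j=j_{nk_1}$, this gives $a_j\geq2^{k_1}a_i\geq LL'a_i$. By Lemma \ref{le:flat},
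\[
\frac{4^i}{L'}\leq\phi(L'a_i)\leq\phi(a_j/L)\leq\epsilon\,4^j=\frac{4^{j-N}}{L'} .
\]
Hence $j-i\geq N$, which is impossible within the block.

Adding the scales which are not $K$-flat, we find for all $j\geq0$
\[
\cN(0,j)\leq nk_1\Big(\frac jN+1\Big)+CK\log K .
\]
By the choice of $N$, Lemma \ref{le:growth} gives $A_j\leq C_\delta2^{2\delta j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:time} under (B)]
Let $M=\|m\|_\infty$. By Lemma \ref{le:w}(i) and (B), $\|\nu\|_\infty\leq C(1+M)^\alpha$. By Lemma \ref{le:grad}, $\|b\|_\infty\leq C(1+M)^{\alpha/2}$. We may therefore use \eqref{eq:sup} with a dyadic radius $r\geq c(1+M)^{-\alpha/2}$. Lemma \ref{le:morrey} with $\delta=1/(2\alpha)$ then gives
\[
M\leq C+C(1+M)^{1/2},
\]
and so $M\leq C$.
\end{proof}

\begin{Rem}\label{rem:open}
The polynomial growth of $\phi$ is only used in this last step. We do not know whether Theorem \ref{th:time} holds when $H$ does not satisfy (A) and $f$ is a nondecreasing function of $m$ alone which grows faster than any power. In that case we only have the a priori estimate of Lemma \ref{le:morrey}.
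\end{Rem}

\section{Remarks on the assumptions}
\subsection{Assumption on the coupling}
In view of Theorem \ref{th:stat}, one may hope that Theorem \ref{th:time} holds without (A) and (B). This is false, even for a monotone game.

\begin{Prop}\label{pr:blow}
Let $\Omega=(-2\pi,2\pi)$ and $T=2$. For every large enough $\alpha$, there are a smooth $m_0\geq0$ and bounded measurable functions $\kappa\geq0$, $\lambda\geq0$ and $f_0$ on $D$ such that (COSMFG) with
\[
H(z,p)=\kappa(z)\,p^2,\qquad f(z,m)=f_0(z)+\lambda(z)\,m^\alpha
\]
has no strong mixed solution.
\end{Prop}

Thus one cannot take $\gamma=2$ in (A), and one cannot drop the lower bound in \eqref{eq:comp}. By Theorem \ref{th:time}, adding any positive constant to $\lambda$ restores existence.

\begin{proof}
We build a solution $(u^*,m^*)$ whose density blows up at the point $(1,0)$, and then use monotonicity to exclude bounded solutions. Let $\beta=1/\alpha<1/4$ and $\varphi(x)=\cos(x/4)$. For $t<1$ we write $s=1-t$ and $y=x/\sqrt s$, and we set $P=\{0<t<1,\ 1\leq y\leq4\}$. All expressions in $s$ and $y$ are extended by $0$ for $t\geq1$.

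\emph{Step 1: the density.} Let $J=s^{-\beta-1/2}J_0(y)$, where $J_0\in C_c^\infty((1,2))$ is nonnegative and not identically zero. Then $J\in L^2(D)$, because $\beta<1/4$. With $G$ the heat kernel, let
\[
m_1(t,x)=\int_0^t\!\!\int_\R\partial_xG(t-t',x-x')\,J(t',x')\,dx'\,dt' .
\]
Let $(t,x)\in P$ and $s'=1-t'$. If $s'\geq64s$ and $J(t',x')\neq0$, then $\sqrt{s'}/2\leq x'-x\leq2\sqrt{s'}$ and $s'/2\leq t-t'\leq s'$, so $\partial_xG(t-t',x-x')\geq c/s'$. Also $\int J(t',x')\,dx'=c(s')^{-\beta}$. The times with $s'\leq64s$ contribute at most $Cs^{-\beta}$ in absolute value, since $\|\partial_xG(\tau)\|_{L^1}\leq C\tau^{-1/2}$. Hence, with $c$ and $C$ independent of $\beta$,
\[
m_1\geq\frac c\beta\big((64s)^{-\beta}-1\big)-Cs^{-\beta}\qquad\text{in }P .
\]
If $\alpha$ is large, this gives $m_1\geq s^{-\beta}-c/\beta$ in $P$. From now on, constants may depend on $\alpha$.

Let $m^*$ be the finite energy solution of
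\[
\partial_tm^*-\partial_{xx}m^*=\partial_xJ\ \text{ in }D,\qquad m^*=0\ \text{ on }\partial\Omega,\qquad m^*(0)=m_0:=K\varphi .
\]
It belongs to $L^\infty((0,T),L^2)\cap L^2((0,T),H^1_0)$, hence to $L^6(D)$. The function $m_1$ is bounded on $(0,T)\times\partial\Omega$, so $m^*-m_1-Ke^{-t/16}\varphi$ is a bounded function which does not depend on $K$. We choose $K$ so large that
\[
m^*\geq s^{-\beta}\qquad\text{in }P .
\]
Since $m^*>0$ wherever $J\neq0$, testing the equation against $(m^*)^-$ shows that $m^*\geq0$ in $D$.

\emph{Step 2: the value function and the data.} Let $\vartheta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,3]$, constant on $[4,\infty)$, and such that $\int_\R\vartheta(y)e^{-y^2/4}dy=0$. Let $U$ be the primitive of $\vartheta(y)e^{-y^2/4}$ which vanishes at $\pm\infty$. Then $|U|+(1+|y|)|U'|+|U''|\leq Ce^{-y^2/8}$, and
\[
(-\partial_t-\partial_{xx})\,U(y)=\Sigma_0:=-s^{-1}e^{-y^2/4}\vartheta'(y)\geq0 .
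\]
Let $\chi\in C^\infty_c(\Omega)$ be equal to $1$ on $[-5,5]$, and set
\[
u^*=\chi(x)U(y)-K'(2-t)\varphi(x),
\]
where $K'$ is so large that $|\chi(x)U(y)|\leq K'\varphi(x)/2$. Then $u^*<0$ in $D$, $u^*=0$ on $\Gamma$, and $u^*$ is smooth away from $(1,0)$. We have $\cL u^*=\Sigma_0+f_0$ with a bounded function $f_0$. Moreover $|\partial_xu^*|\leq Cs^{-1/2}$ in $P$, and $\partial_xu^*\geq e^{-1}s^{-1/2}$ where $J>0$. We define
\[
\kappa=\frac J{2m^*\partial_xu^*}\ \text{ in }\{J>0\},\qquad\lambda=\frac{\Sigma_0+\kappa\,(\partial_xu^*)^2}{(m^*)^\alpha}\ \text{ in }P,
\]
and we extend both functions by $0$. They are nonnegative, and they are bounded because $m^*\geq s^{-1/\alpha}$ in $P$. As $\Sigma_0$ and $J$ vanish outside $P$, we have
\[
\cL u^*+H(z,\partial_xu^*)=f(z,m^*),\qquad m^*D_pH(z,\partial_xu^*)=J .
\]

\emph{Step 3: there is no strong mixed solution.} Suppose that $(u,m)$ is one. We check \eqref{eq:cross} for the pairs $(u,m)$ and $(u^*,m^*)$. For every $\xi\in\cW$ which vanishes on $\Gamma$, and in particular for $\xi=u$,
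\begin{equation}\label{eq:star}
\int_D(m^*\cL\xi+J\,\partial_x\xi)=I(\xi).
\end{equation}
It remains to justify the use of $u^*$ as a test function. Let $\zeta$ be smooth with values in $[0,1]$, equal to $0$ near $0$ and to $1$ on $[1,\infty)$. Define $u^*_\epsilon$ like $u^*$, with $U(y)\zeta(s/\epsilon)$ in place of $U(y)$. These functions are smooth and nonpositive, vanish on $\Gamma$, and agree with $u^*$ outside $\{0<s<\epsilon\}$. Also
\[
|\cL u^*_\epsilon|+|\partial_xu^*_\epsilon|^2\leq C+Cs^{-1}e^{-y^2/8}\in L^{6/5}(D).
\]
Since $m^*\in L^6$ and $J\in L^2$, we can pass to the limit by dominated convergence, both in \eqref{eq:star} with $\xi=u^*_\epsilon$ and in the inequality $\int_Dm(\cL u_\epsilon^*+b\,\partial_xu^*_\epsilon)\geq I(u^*_\epsilon)$.

So \eqref{eq:cross} holds, and all the terms in the proof of \eqref{eq:LL} are integrable. Therefore $\int_D\lambda\,(m^\alpha-(m^*)^\alpha)(m-m^*)\leq0$. As $\lambda>0$ in $\{J>0\}$, we get $m=m^*\geq s^{-\beta}$ almost everywhere in this set. This contradicts the boundedness of $m$.
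\end{proof}

\subsection{Assumption on the growth of the Hamiltonian}
Beyond quadratic growth, strong mixed solutions may fail to exist even without interaction. The reason is the known blow-up of the gradient at the boundary, and we use the argument of Souplet \cite{Sou}.

\begin{Prop}\label{pr:super}
Let $H=|p|^\gamma$ with $\gamma>2$, and let $f=-K$ be constant. If $K$ is large, neither problem has a strong mixed solution.
\end{Prop}

\begin{proof}
Almost everywhere in $\{u=0\}$ we would have $0\leq f$, so this set is negligible and $\cL u+|\nabla u|^\gamma=-K$. Let $\varphi>0$ be the first Dirichlet eigenfunction of $\Omega$, with eigenvalue $\lambda_1$ and $\int\varphi=1$. Let $Y=-\int_\Omega u\varphi\geq0$. Since $\varphi\geq c\dist(x,\partial\Omega)$ and $\gamma>2$, the function $\varphi^{-1/(\gamma-1)}$ is integrable. The inequalities of Poincar\'e and H\"older give
\[
Y\leq C\int_\Omega|\nabla u|\leq C\Big(\int_\Omega|\nabla u|^\gamma\varphi\Big)^{1/\gamma},
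\]
with $C$ independent of $K$. In the stationary case we obtain $(\lambda_1+1)Y\geq cY^\gamma+K$, which is impossible for large $K$. In the time dependent case, $Y(T)=0$ and
\[
-Y'\geq cY^\gamma-\lambda_1Y+K\geq\tfrac12(cY^\gamma+K)
\]
for large $K$. Hence $T\leq2\int_0^\infty(cy^\gamma+K)^{-1}dy$, which is again impossible for large $K$.
\end{proof}

\subsection{Assumption on the exit cost}\label{sec:psi}
In \cite{B}, exit costs which depend on $m$ are treated in the absence of control. They can be combined with our setting, together with a nonlocal running cost. Suppose that to each nonnegative $m\in L^2(D)$ are associated an exit cost $\psi(m)\in\cW$, also paid on $\Gamma$, and an additional running cost $F(m)$. Subtracting $\psi(m)$ from $u$ brings us back to a free exit, with the Hamiltonian
\[
H^m(z,p)=H\big(z,p+\nabla\psi(m)(z)\big)+\cL\psi(m)(z)-F(m)(z).
\]
We say that $(u,m)$ solves this game if $(u-\psi(m),m)$ is a strong mixed solution for $H^m$ and $f$.

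\begin{Prop}
Assume that $m\mapsto(F(m),\nabla\psi(m),\cL\psi(m))$ is continuous for the $L^2$ norms and has bounded range in $L^\infty$. Then Theorems \ref{th:stat} and \ref{th:time} hold for this game.
\end{Prop}

\begin{proof}
The Hamiltonians $H^m$ satisfy our assumptions with a constant independent of $m$, including (A) if $H$ does. So the a priori estimates apply. In the proof of Proposition \ref{pr:bounded}, we define the image of $m'$ using the truncation of $H^{m'}$. The only new point is the convergence of the Hamiltonian terms, which is needed for the continuity of the map and for the limit $\epsilon\to0$. If $m_k\to m$ in $L^2$ and $\nabla u_k\to\nabla u$ uniformly, then along a subsequence $H^{m_k}(z,\nabla u_k)$ and $D_pH^{m_k}(z,\nabla u_k)$ converge boundedly and almost everywhere to $H^m(z,\nabla u)$ and $D_pH^m(z,\nabla u)$. This is all that the proof uses. We conclude as in Remark \ref{rem:trunc}.
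\end{proof}

\end{document}
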